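\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dens}{dens}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OK}{\mathscr{O}_K}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}
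\title{A simpler proof of Chowla's conjecture\\ for irreducible cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Helfgott proved that the M\"obius and Liouville functions average to zero over
the values of an irreducible binary cubic form. We give a simpler proof, with a
slightly better bound. It uses no sieve weights, and it includes a short proof
of the bilinear estimate on which the theorem rests.
\end{abstract}

\section{Introduction}

Let $f\in\Z[x,y]$ be an irreducible cubic form. A conjecture going back to
Chowla \cite{Ch} predicts that
\[\sum_{|x|,|y|\leq N}\mu(f(x,y))=o(N^2).\]
Helfgott \cite{He} proved this, gaining a factor
$(\log\log N)^4(\log\log\log N)^{\epsilon}/\log N$ over the trivial bound. His
theorem also covers $\lambda$ and $(-1)^{\omega}$, and it is uniform over convex
sets and lattice cosets of density at least $(\log N)^{-A}$.

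We prove the whole of that theorem, with the factor $(\log\log N)^3/\log N$; the
statement is in \S\ref{sec:concl}. Beyond textbook algebraic number theory and
geometry of numbers, we quote only the one-dimensional large sieve inequality
and the Siegel--Walfisz theorem for Hecke characters.

\subsection{Background}
The proof in \cite{He} extends the asymptotic sieve of Friedlander and Iwaniec
\cite{FI}. It takes a linear and a bilinear estimate from the work of
Heath-Brown and Moroz (\cite{HB}, \cite{HBM}, \cite{HBM2}), with changes to
their proofs, and inserts them into a seven-term form of Vaughan's identity.
These estimates miss two narrow ranges, in which $f(x,y)$ is split into three
factors near $N$ or two factors near $N^{3/2}$. Each range is treated by
Rosser--Iwaniec weights (``anti-sieving'') and by cancellation in truncated
divisor sums of $\mu$. A square-free sieve completes the argument. Lachand
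\cite{La} later extended the method of Heath-Brown and Moroz to a wider class of
functions; for $\mu$ he gains the factor $(\log\log N)^{-1+\epsilon}$.

We make three changes. First, the core of the bilinear estimate becomes an
inequality about orthogonal vectors in $\Z^3$, whose proof is shortened by a
positivity argument. Second, we show that the inequality persists when the two
factors have the same size, so the range near $N^{3/2}$ disappears. Third, in
the range near $N$ we extract a single prime factor, and bound what is left by
Mertens' theorem. The three functions are treated together.

\subsection{Unbalancing}
The second change works as follows. We have to bound
\[\sum_{|\ba|\leq A}\Bigl|\sum_{|\bb|\leq B,\ \ba\cdot\bb=0}\phi(\bb)\Bigr|\]
over primitive vectors of $\Z^3$. Cauchy's inequality and the large sieve succeed
when $A$ is somewhat larger than $B$. If $A=B$, sort the vectors $\bb$ by their
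image in $\mathbb{P}^2(\mathbb{F}_\ell)$, for a small prime $\ell$. Each class
lies in a lattice of index $\ell^2$. In a reduced basis of a typical such
lattice we meet the same problem again, with sizes about $A\ell^{-1/3}$ and
$B\ell^{-2/3}$. The sizes are now unequal, and the $\ell^2+\ell+1$ trivial
bounds add up to about the original one.

\subsection{Attribution}
The use of Vaughan's identity in this problem, and the idea of escaping from a
missing range by transferring a factor, are Helfgott's. The plan of Lemmas
\ref{lem:var} and \ref{lem:unbal} (Cauchy's inequality, vector products, small
cubes, the large sieve) is that of Heath-Brown \cite[\S\S11--13]{HB}. The linear
estimate follows Daniel \cite{Da}, the divisor bound follows van der Corput and
Landreau \cite{Lan}, and Lemma \ref{lem:sw} uses the method of Hecke and Mitsui
\cite{Mi}. Sorting points modulo an auxiliary prime is a familiar way of
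counting them (see \cite{HB2}); we have not seen it used as in Proposition
\ref{prop:bal}.

\section{Notation}

\subsection{Ideals}\label{sec:ideals}
Fix a cubic form $f\in\Z[x,y]$, irreducible over $\Q$. Put $f_0=f(1,0)$ and
$D_0=|f_0\disc f|$. Let $\theta$ be $f_0$ times a root of $f(t,1)$, and let
$K=\Q(\theta)$. Then $\theta\in\OK$, and for $v=(x,y)$ we have
\[\Nm\xi(v)=f_0^2f(v),\qquad\text{where }\xi(v)=f_0x-\theta y.\]
Write $K_\infty=K\otimes\R$ and $\Pi=\xi(\R^2)\subset K_\infty$. For
$\beta\in K_\infty$, let $|\beta|$ be the largest modulus of its conjugates.

Suppose that $v\in\Z^2$ is primitive, $p\mid f(v)$ and $p\nmid D_0$. Then $p$
divides neither $y$ nor $[\OK:\Z[\theta]]$, so $(p,\xi(v))$ is a prime ideal of
norm $p$. It is the only prime above $p$ dividing $\xi(v)$. Hence the norm maps
the ideal divisors of $\xi(v)$ prime to $D_0$ bijectively onto the positive
divisors of $f(v)$ prime to $D_0$, and it preserves prime factorisations.

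Let $\rho(m)$ be the number of zeros of $f$ in $\mathbb{P}^1(\Z/m\Z)$. This is
multiplicative. By Hensel's lemma, $\rho(p^j)\ll1$ for all $p$, and
$\rho(p^j)=\rho(p)\leq3$ for $p\nmid D_0$, $j\geq 1$. Thus
$\rho(m)\ll\tau(m)^2$. For $p\nmid D_0$ there are $\rho(p)$ ideals of norm $p$,
so Mertens' theorem for $K$ gives
\begin{equation}\label{eq:mertens}
\sum_{p\leq t}\rho(p)/p=\log\log t+O(1).
\end{equation}

\subsection{Lattices and convex sets}
By a \emph{lattice coset} we mean a coset of a subgroup of finite index. A
lattice of rank at most $3$ has a \emph{reduced basis} $(\mathbf{e}_i)$: the
product $\prod|\mathbf{e}_i|$ is comparable to the covolume, and
$|\sum x_i\mathbf{e}_i|\asymp\sum|x_i||\mathbf{e}_i|$. Two standard facts follow.
If $S\subset[-N,N]^2$ is convex, and distinct points of a lattice coset
$\Gamma\subset\Z^2$ are at distance at least $\lambda_1$, then
\begin{equation}\label{eq:count}
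\#(S\cap\Gamma)=\dens(\Gamma)\Area(S)+O(N/\lambda_1+1).
\end{equation}
Here $\dens(\Gamma)$ is the reciprocal of the index, and $\dens(\emptyset)=0$.
Also, a plane lattice of covolume $V$ has $O(R^2/V+1)$ primitive vectors of
length at most $R$. In particular, for primitive $\ba\in\Z^3$,
\begin{equation}\label{eq:perp}
\#\{\bb\in\Z^3\text{ primitive}:\ \bb\perp\ba,\ |\bb|\leq R\}\ll R^2/|\ba|+1.
\end{equation}

The \emph{discrepancy} of a finitely supported function $\phi$ on $\Z^3$, or on
a fractional ideal of $K$, is
\[\Delta(\phi)=\sup_{\mathcal{C},\Gamma}\Bigl|\sum_{\bb\in\mathcal{C}\cap\Gamma}\phi(\bb)\Bigr|,\]
where $\mathcal{C}$ runs over all convex sets and $\Gamma$ over all lattice
cosets. Restricting $\phi$ to a convex set or a lattice coset does not increase
its discrepancy.

\subsection{Shorthand}
Arithmetic functions are extended evenly to negative integers. We write
$\ee(t)=e^{2\pi it}$, let $1_q$ be the indicator of the integers prime to $q$,
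and put $\mu_q=\mu1_q$. Given constants $\varkappa\geq\varpi\geq1$ and a large
number $N$, set
\[\LL=\log N,\quad W=\LL^{\varkappa},\quad Z=W^4,\quad u=NW,\quad u_0=u/Z,\quad w=C_fN^{3/2},\]
with $C_f$ chosen so that $|f|\leq w^2$ on $[-N,N]^2$. A quantity is
\emph{negligible} if it is $O(N^2\LL^{C}W^{-c})$ for some $C,c>0$
\emph{independent of $\varkappa$}. Implied constants may depend on $f$, $\varpi$,
$\varkappa$ and other fixed exponents, but an $O(1)$ in an exponent never depends
on $\varkappa$. We choose $\varkappa$ last.

\subsection{Two classical estimates}
The large sieve inequality \cite[Ch.~7]{IK} states that, for $R,B\geq1$,
\begin{equation}\label{eq:ls}
\sum_{r\leq R}\ \sum_{j\in(\Z/r\Z)^\times}\Bigl|\sum_{|n|\leq B}z_n\ee(jn/r)\Bigr|^2
\ll(R^2+B)\sum_{|n|\leq B}|z_n|^2.
\end{equation}

For an integer $r\geq1$, let
$\mathscr{G}_r=(K_\infty^\times\times(\OK/r)^\times)/\OK^\times$. For a unitary
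character $\chi$ of $\mathscr{G}_r$, let $|\chi|$ be the norm of its derivative at
the identity. It defines a character of the principal fractional ideals prime to
$r$. The extensions $\psi$ of $\chi$ to all fractional ideals prime to $r$ are
Hecke characters. The Siegel--Walfisz theorem states that, for $t\geq2$ and any
$C>0$,
\begin{equation}\label{eq:sw}
\sum_{\Nm\fc\leq t,\ (\fc,r)=1}\mu(\fc)\psi(\fc)\ll_{K,C}r(1+|\chi|)\,t(\log t)^{-C}.
\end{equation}
This is trivial unless $r(1+|\chi|)\leq(\log t)^C$. In that case it follows from
Perron's formula, truncated at a large power of $\log t$, and the classical bound
$1/L(s,\psi)\ll_\epsilon Q^\epsilon$ for $\Re s\geq1-c_\epsilon Q^{-\epsilon}$,
where $Q=r(2+|\chi|+|\Im s|)$. A statement of that bound with the required
uniformity is \cite[Theorem 1.1]{HT}, with $\pi$ and $\pi'$ trivial. Taking
$\psi=1$, summing by parts and using the pole of $\zeta_K$, we obtain
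\begin{equation}\label{eq:landau}
\sum_{\Nm\fc\leq t}\mu(\fc)/\Nm\fc\ll_{K,C}(\log2t)^{-C}\qquad(t\geq1).
\end{equation}

\section{Postulates}\label{sec:post}
Let $S\subset[-N,N]^2$ be convex, let $q\leq\LL^\varpi$ be a positive multiple of
$D_0$, and let $L\subset\Z^2$ be a lattice coset whose index divides $q$. Let
$\mathscr{A}$ be the set of primitive vectors in $S\cap L$, and put
\[a_n=\#\{v\in\mathscr{A}:|f(v)|=n\},\qquad X_m=\sum_{m\mid n}a_n,\qquad X=X_1.\]
We first list the properties of $(a_n)$ used in \S\ref{sec:proof}, and then prove
them.

\subsection{Statements}
The following hold for every fixed $k\geq0$.
\begin{enumerate}
\item\label{it:div} $\sum_n\tau(n)^ka_n\ll N^2\LL^{O(1)}$.
\item\label{it:crude} $X_m\ll\rho(m)(N^2/m+1)$, and
$\sum_{n\leq t}a_n\ll Nt^{1/3}$ for $t\geq1$.
\item\label{it:lin} We have $X_m=M_m+r_m$, where
$\sum_{m\leq N^2/W}\tau(m)^k|r_m|$ is negligible. The main terms satisfy
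$0\leq M_m\ll N^2\rho(m)/m$ and
\[M_{mp^j}=\frac{\rho(p)}{p^j+p^{j-1}}M_m\qquad(p\nmid qm,\ j\geq1).\]
\item\label{it:bil} Let $I\subset[N^{1/2},\infty)$ be an interval. Let
$|z_s|\leq1$, with $z_s=0$ unless $s$ is $1$ or a prime not dividing $q$. Suppose
that $u\leq sc\leq w$ whenever $z_s\neq0$ and $c\in I$. Then
\[\sum_m\tau(m)^k\Bigl|\sum_s\sum_{c\in I}z_s\mu_q(c)a_{scm}\Bigr|\]
is negligible, uniformly in $I$ and $(z_s)$.
\end{enumerate}

\subsection{Verification}

\subsubsection{Linear postulates}
A zero $(x_0:y_0)$ of $f$ modulo $m$ defines a lattice
$\Lambda=\Z(x_0,y_0)+m\Z^2$. The group $\Z^2/\Lambda$ is cyclic of order $m$, and
$m\mid f(v)$ for all $v\in\Lambda$. Each primitive $v$ with $m\mid f(v)$ lies in
exactly one of these $\rho(m)$ lattices. There are thus $O(\rho(m)(R^2/m+1))$
such $v$ of length at most $R$. Moreover, for fixed $y$, the inequality
$|f(x,y)|\leq t$ puts $x$ within $t^{1/3}$ of one of three points. This proves
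(\ref{it:crude}).

Any $n>1$ can be written as $mpm'$ with $m,m'\leq\sqrt n$: multiply its prime
factors together until the product passes $\sqrt n$. Hence
$\tau(n)^k\ll\sum_{m\mid n,\,m\leq\sqrt n}\tau(m)^{2k}$. With the count just
made, this gives
\begin{equation}\label{eq:div}
\sum_{0<|v|\leq R}\tau(f(v))^k\ll R^2(\log2R)^{O(1)}\qquad(R\geq1),
\end{equation}
first over primitive $v$, and then over all $v$ because
$\sum_j\tau(j^3)^kj^{-2}$ converges. This proves (\ref{it:div}). By Cauchy's
inequality it also shows that
\begin{equation}\label{eq:small}
\text{if $\mathscr{V}\subset S\cap\Z^2\setminus\{0\}$ and $\#\mathscr{V}$ is negligible, then so is }
\sum_{v\in\mathscr{V}}\tau(f(v))^k.
\end{equation}

Let $\pi_J(v)=\sum_{j\mid v,\,j\leq J}\mu(j)$. For $v\neq0$ we have
$|\pi_J(v)|\leq\tau(f(v))$. The function $\pi_J$ agrees with the indicator of the
primitive vectors at all but $O(N^2/J)$ non-zero integer points of $S$.

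To prove (\ref{it:lin}), define
\[M_m=\Area(S)\sum_\Lambda\sum_{j\geq1}\mu(j)\dens(L\cap\Lambda\cap j\Z^2),\]
where $\Lambda$ runs over the lattices attached to $m$. By the Chinese remainder
theorem, the double sum is a product of local densities. The factor at $p$ is
the measure of the set of primitive $v\in\Z_p^2$ in the closure of $L$ with
$f(v)\in m\Z_p$. For $p\nmid q$, it is $1-p^{-2}$ if $p\nmid m$, and
$\rho(p)(1-p^{-1})p^{-j}$ if $p^j\,\|\,m$ with $j\geq 1$. The stated properties
of $M_m$ follow.

Take $J=W^{1/4}$, and count the primitive points of each $S\cap L\cap\Lambda$ by
means of $\pi_J$ and (\ref{eq:count}). This makes three contributions to
$\sum_m\tau(m)^k|r_m|$. The first comes from inserting $\pi_J$. It is negligible
by (\ref{eq:small}), since a vector $v\neq0$ lies in $O(\tau(f(v))^3)$ of the
lattices, all with $m\mid f(v)$. The second comes from the terms $j>J$ in $M_m$.
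It is negligible because
\[\sum_{j>J}\dens(\Lambda\cap j\Z^2)=\sum_{j>J}\frac{(j,m)}{mj^2}\ll\frac{\tau(m)}{mJ}.\]
The third comes from the origin and from the error in (\ref{eq:count}). For each
$\Lambda$ it is $O(JN/|v|)$, where $v$ is a shortest non-zero vector of
$\Lambda$. As $|v|\ll\sqrt m$ and $m\mid f(v)$, the total is
\[\ll JN\sum_{0<|v|\ll N/\sqrt W}\frac{\tau(f(v))^{k+3}}{|v|}\ll JN^2W^{-1/2}\LL^{O(1)}\]
by (\ref{eq:div}). This proves (\ref{it:lin}).

\subsubsection{Orthogonal vectors}
Here all implied constants are absolute, and $0<\eta\leq1$. Call
$\phi:\Z^3\to\mathbb{C}$ \emph{$(B,\eta)$-uniform} if it is supported on
primitive vectors of length at most $B$, and satisfies $|\phi|\leq1$ and
$\Delta(\phi)\leq\eta B^3$. The letter $\ba$ always denotes a primitive vector.
Put
\[\Sigma(\phi,A)=\sum_{|\ba|\leq A}\Bigl|\sum_{\bb\perp\ba}\phi(\bb)\Bigr|,\qquad
V_\phi(d)=\sum_{\mathbf{r}\in(\Z/d\Z)^3}\Bigl|\sum_{\bb\equiv\mathbf{r}\,(d)}\phi(\bb)\Bigr|^2.\]
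For $A\leq B^2$, (\ref{eq:perp}) gives the trivial bound
$\Sigma(\phi,A)\ll A^2B^2$. In improving it by a power of $\eta$, we may
therefore assume that $\eta$ is small.

\begin{lem}\label{lem:var}
If $\phi$ is $(B,\eta)$-uniform and $1\leq D\leq B$, then
\[\sum_{d\leq D}d^3V_\phi(d)\ll DB^6(\eta^{1/7}+D/B).\]
\end{lem}
\begin{proof}
Let $\widehat\phi(\mathbf{t})=\sum_\bb\phi(\bb)\ee(\bb\cdot\mathbf{t})$, so that
$d^3V_\phi(d)=\sum_{\bh\bmod d}|\widehat\phi(\bh/d)|^2$. Put $Q=\eta^{-1/7}$. For
each $d$, at most $Q^6$ points $\bh/d$ have all three reduced denominators at
most $Q$. At such a point $|\widehat\phi|\leq Q^3\Delta(\phi)$. These points
contribute at most $DQ^{12}\eta^2B^6\leq DB^6/Q$.

For the other points we may assume by symmetry that $t=h_1/d$ has reduced
denominator $r>Q$. By the identity of Parseval and the inequality of Cauchy,
\[\sum_{h_2,h_3\bmod d}|\widehat\phi(t,h_2/d,h_3/d)|^2
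\ll B^2\sum_{b_2,b_3}\Bigl|\sum_{b_1}\phi(\bb)\ee(b_1t)\Bigr|^2.\]
A given $t$ occurs for at most $D/r$ values of $d$. By (\ref{eq:ls}), the range
$R<r\leq2R$ contributes $O(B^5(D/R)(R^2+B))$. Now sum over
$R=Q,2Q,4Q,\dotsc$ with $R\leq D$.
\end{proof}

\begin{lem}\label{lem:unbal}
If $\phi$ is $(B,\eta)$-uniform and $B/\eta\leq A\leq\eta B^2$, then
$\Sigma(\phi,A)\ll\eta^{1/420}A^2B^2$.
\end{lem}
\begin{proof}
Put $\delta=\eta^{1/210}$ and $D=B^2/A\leq\eta B$. For $k\geq1$ let
\[T(\ba,k)=\sum_{\bb,\bb'\perp\ba,\ k\mid\bb\times\bb'}\phi(\bb)\overline{\phi(\bb')}.\]
By Cauchy's inequality, it is enough to show that
$T=\sum_{|\ba|\leq A}T(\ba,1)\ll\delta AB^4$.

For primitive $\bb$ and $\bb'$, we have $k\mid\bb\times\bb'$ if and only if
$\bb'\equiv t\bb\pmod k$ for a unit $t$ modulo $k$, which is then unique. This is
an equivalence relation. Hence $T(\ba,k)$ is a sum of squares, and is
non-negative. Let $F$ be the continuous function that equals $1$ on
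$[2\delta A,A]$, vanishes outside $(\delta A,2A)$, and is linear in between. By
(\ref{eq:perp}), the vectors with $|\ba|\leq2\delta A$ contribute
$O(\delta AB^4)$ to $T$. So positivity gives
\[T\leq\sum_\ba\sum_{k\geq1}F(k|\ba|)T(\ba,k)+O(\delta AB^4).\]
The terms with $\bb'=\pm\bb$ contribute
$\ll\sum_{|\ba|\leq2A}AB^2/|\ba|^2\ll A^2B^2\leq\eta AB^4$. In every other term
$\bb\times\bb'=\pm dk\ba$ for some integer $d\geq1$. Conversely, $\bb$, $\bb'$
and any divisor $d$ of $\bb\times\bb'\neq0$ determine $k$ and $\pm\ba$. Therefore
\[T\leq2\sum_{d\leq D/\delta}|T_d|+O(\delta AB^4),\qquad
T_d=\sum_{d\mid\bb\times\bb'}\phi(\bb)\overline{\phi(\bb')}\,
F\Bigl(\frac{|\bb\times\bb'|}{d}\Bigr).\]
Thanks to the terms $k>1$, no coprimality condition appears here.

Note that $d\leq D/\delta\leq B$. For each such $d$, there are $O(A^2B^2)$ pairs
in the support of $\phi$ with
\begin{equation}\label{eq:pairs}
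d\mid\bb\times\bb',\qquad|\bb\times\bb'|\leq3Ad.
\end{equation}
Indeed, given $\bb$, the vector $\bb'$ lies in one of at most $d$ classes modulo
$d$, and in a cylinder of length $2B\geq d$ and radius $3Ad/|\bb|\geq d$. This
leaves $O(A^2B/|\bb|^2)$ choices, which we sum over $\bb$. In particular, the
terms $d\leq\delta D$ contribute $O(\delta AB^4)$.

Now let $d>\delta D$. Write $\phi=\sum\phi_i$ by cutting its support into
$O(\delta^{-12})$ cubes of side $\delta^4B$. Each $\phi_i$ is
$(B,\eta)$-uniform. On a pair of cubes, $|\bb\times\bb'|/d$ varies by
$O(\delta^3A)$, and so $F$ varies by $O(\delta^2)$. Replace $F$ by one of its
values on each pair of cubes. Only the pairs (\ref{eq:pairs}) are affected, so
the total error is $\ll(D/\delta)\delta^2A^2B^2=\delta AB^4$. Summing over the
units $t$ and using Cauchy's inequality, we have
\[\Bigl|\sum_{d\mid\bb\times\bb'}\phi_i(\bb)\overline{\phi_j(\bb')}\Bigr|
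\leq d\,(V_{\phi_i}(d)+V_{\phi_j}(d)).\]
By Lemma \ref{lem:var}, the sum of this over $i$, $j$ and
$\delta D<d\leq D/\delta$ is
\[\ll\delta^{-24}(\delta D)^{-2}(D/\delta)B^6(\delta^{30}+\eta/\delta)\ll\delta^3AB^4.\qedhere\]
\end{proof}

\begin{prop}\label{prop:bal}
There is an absolute constant $c_0\in(0,1)$ such that, if $\phi$ is
$(B,\eta)$-uniform and $B\leq A\leq\eta B^2$, then
$\Sigma(\phi,A)\ll\eta^{c_0}A^2B^2$.
\end{prop}
\begin{proof}
Put $\epsilon=10^{-5}$, and choose a prime
$\ell\in[\frac12\eta^{-1/3},\eta^{-1/3}]$. Then $\ell\leq1/\eta\leq B$. The
lattices $\Z\bb+\ell\Z^3$ with $\bb$ primitive have index $\ell^2$. There are
$\ell^2+\ell+1$ of them, and each primitive vector lies in exactly one.

Call such a lattice bad if it has a non-zero vector shorter than
$\ell^{2/3-\epsilon}$. That vector determines the lattice, so there are
$O(\ell^{2-3\epsilon})$ bad lattices. Together they contain
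$O(\ell^{-3\epsilon}B^3)$ vectors of length at most $B$. Any $n$ distinct
non-zero integer vectors satisfy $\sum1/|\bb|\ll n^{2/3}$. By (\ref{eq:perp}),
the vectors in bad lattices therefore contribute
$\ll\sum A^2/|\bb|\ll\ell^{-2\epsilon}A^2B^2$ to $\Sigma(\phi,A)$.

Let $\Lambda$ be one of the other lattices, and let the columns of the matrix $E$
form a reduced basis of it. Their lengths are at least $\ell^{2/3-\epsilon}$,
and hence are $O(\ell^{2/3+2\epsilon})$. With $C$ a large absolute constant, put
\[B'=CB\ell^{-2/3+\epsilon},\qquad A'=CA\ell^{-1/3+2\epsilon},\qquad\eta'=\ell^{-1/3}.\]
The function $\phi'(\mathbf{x})=\phi(E\mathbf{x})$ is $(B',\eta')$-uniform, since
$\Delta(\phi')\leq\eta B^3\leq\eta\ell^2B'^3$. Also $A'/B'\geq1/\eta'$ and
$A'/B'^2\leq\eta\ell\leq\eta'$.

If $\ba$ is orthogonal to a primitive $\bb\in\Lambda$, then
$\ba\cdot\Lambda=\ell\Z$, because $\Lambda=\Z\bb+\ell\Z^3$. So
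$\ba'=E^{T}\ba/\ell$ is a primitive integer vector. It determines $\ba$, and
$|\ba'|\leq A'$ when $|\ba|\leq A$. Thus $\Lambda$ contributes at most
$\Sigma(\phi',A')$. By Lemma \ref{lem:unbal}, the sum over these $\Lambda$ is
\[\ll\ell^2\ell^{-1/1260}(A'B')^2\ll\ell^{6\epsilon-1/1260}A^2B^2\leq\ell^{-2\epsilon}A^2B^2.\qedhere\]
\end{proof}

\subsubsection{Bilinear postulate}
We first restate (\ref{eq:sw}) in terms of discrepancy.

\begin{lem}\label{lem:sw}
Let $\fk$ be a fractional ideal, $I$ an interval and $t\geq2$. For $\beta\in\fk$,
put $\phi(\beta)=\mu(\beta\fk^{-1})$ if $0<|\beta|^3\leq t\Nm\fk$ and
$\Nm(\beta\fk^{-1})\in I$, and $\phi(\beta)=0$ otherwise. Then
$\Delta(\phi)\ll_{K,C}t(\log t)^{-C}$ for every $C>0$.
\end{lem}
\begin{proof}
Let $t$ be large, put $H=(\log t)^C$, and consider the sum over
$\mathcal{C}\cap\Gamma$. Absorb the bound on $|\beta|$ into $\mathcal{C}$. By the
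finiteness of the class group and the unit theorem, $\fk$ is one of finitely many
fixed ideals times an element whose conjugates have comparable sizes. Dividing by
that element, we may assume that $\fk$ is fixed and that $|\beta|\ll t^{1/3}$ on
$\mathcal{C}$. Let $r$ be the index of $\Gamma$. A triangular basis shows that
$\#(\mathcal{C}\cap\Gamma)\ll t/r+t^{2/3}$, so we may assume that $r\leq H$.

Remove from $t^{-1/3}\mathcal{C}$ the points having a conjugate of modulus less
than $2/H$, and convolve the indicator of the rest with a bump function of radius
$1/H$. We obtain a smooth function $F$, compactly supported in
$K_\infty^\times$, with derivatives of order $j$ of size $O_j(H^j)$. Replacing
the indicator of $\mathcal{C}$ by $F(t^{-1/3}\beta)$ costs $O(t/H)$.

A square-free ideal $\beta\fk^{-1}$ is uniquely $\fg\fc$ with $\fg\mid r$ and
$(\fc,r)=1$. Fix one of the at most $r^3$ ideals $\fg$, and choose
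$0\neq\gamma\in\fk\fg$ with $\fc_0=\gamma(\fk\fg)^{-1}$ prime to $r$. Then
$z=\beta/\gamma$ generates $\fc\fc_0^{-1}$, and the condition $\beta\in\Gamma$
depends only on $z$ modulo $r$. So $F(t^{-1/3}\beta)1_\Gamma(\beta)=\Phi(z)$ for a
function $\Phi$ on $K_\infty^\times\times(\OK/r)^\times$. Summing over the
generators $z$ of $\fc\fc_0^{-1}$ turns $\Phi$ into a function on
$\mathscr{G}_r$. By Fourier inversion, the contribution of $\fg$ is
\[\mu(\fg)\int\widehat\Phi(\chi)\,\frac1{h_K}\sum_{\psi\text{ extending }\chi}
\overline{\psi(\fc_0)}\sum_{\Nm\fc\in I',\ (\fc,r)=1}\mu(\fc)\psi(\fc)\,d\chi.\]
Here $h_K$ is the class number and $I'\subset[1,O(t)]$ is an interval.

Translation by $\gamma$ does not affect $|\widehat\Phi|$, and integration by
parts gives $\widehat\Phi(\chi)\ll H^{O(1)}(1+|\chi|)^{-5}$. The dual of
$\mathscr{G}_r$ consists of at most $r^3$ cosets of the dual of the fixed
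three-dimensional group $\mathscr{G}_1$. So the set $|\chi|\leq T$ has measure
$O(r^3T^3)$ for $T\geq1$, and
$\int|\widehat\Phi(\chi)|(1+|\chi|)\,d\chi\ll H^{O(1)}$. Now apply (\ref{eq:sw})
with a sufficiently large exponent.
\end{proof}

\begin{proof}[Proof of postulate (\ref{it:bil})]
By Cauchy's inequality and (\ref{it:div}), we may take $k=0$. Define
\[\nu(\fb)=\sum_{\fs\fc=\fb,\ \Nm\fc\in I}z_{\Nm\fs}\,\mu(\fc).\]
This is $O(\LL)$, and vanishes unless $u\leq\Nm\fb\leq w$. By
\S\ref{sec:ideals}, the inner double sum in (\ref{it:bil}) is the sum of
$\nu(\fb)$ over all $v\in\mathscr{A}$ and $\fb\mid\xi(v)$ with $(\fb,q)=1$ and
$|f(v)|=m\Nm\fb$.

\emph{Generators.} The group $2^{\Z}\OK^\times$ is discrete and cocompact in
$K_\infty^\times$. It has a relatively compact fundamental domain that is a
finite disjoint union of convex sets. (Cover the quotient by finitely many small
cubes, and delete from each the translates of the earlier ones; these translates
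are parallelepipeds.) Hence the ideals $\fb$ fall into $O(\LL)$ families, each
parametrised by $\fb=\beta\fk^{-1}$ with $\beta\in\fk\cap\mathcal{C}$. Here $\fk$
is one of a fixed set of class representatives, and $\mathcal{C}$ is a dilate of
one of the convex sets. Fix a family, and identify $\fk$ with $\Z^3$ by a fixed
basis. There is a $B$ with $u\ll B^3\ll w$ such that the points of $\mathcal{C}$
have length at most $B$ and all their conjugates have modulus $\asymp B$.

Write $\xi(v)=\alpha\beta$. Then $\alpha\in\fk^{-1}$, $0<|\alpha|\ll N/B$, and
$\alpha$ determines $m$. As $v$ is primitive, any integer dividing $\alpha$ in
$\fk^{-1}$ divides the fixed index $\iota=[\Pi\cap\OK:\xi(\Z^2)]$. From now on
$\alpha$ runs over the elements satisfying these size and divisibility
conditions. By \S\ref{sec:ideals}, $\beta$ is primitive in $\fk$. Let
$\phi(\beta)=\nu(\beta\fk^{-1})$ if $\beta\in\mathcal{C}$ is primitive and
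$(\beta\fk^{-1},q)=1$, and $\phi(\beta)=0$ otherwise. It is enough to show that
\begin{equation}\label{eq:target}
\sum_\alpha\Bigl|\sum_{\beta:\ \alpha\beta\in\xi(\mathscr{A})}\phi(\beta)\Bigr|
\end{equation}
is negligible.

\emph{Discrepancy.} For each $\fs$ that occurs, apply Lemma \ref{lem:sw} to
$\fk\fs$, with $t\asymp B^3/\Nm\fs\gg N^{1/2}$. Summing over $\fs$, we see that
$\nu(\beta\fk^{-1})1_{\mathcal{C}}(\beta)$ has discrepancy $O(B^3\LL^{-C})$ for
every $C$. Coprimality to $q$ selects at most $q^3$ residue classes.
Primitivity is detected by $\sum_{j\mid\beta}\mu(j)$, where the terms $j>W$
contribute $O(\LL B^3/W^2)$. Hence $\Delta(\phi)\ll B^3/W$.

\emph{Separation of variables.} Let $J=W^{c_0/8}$, and replace the indicator of
$\mathscr{A}$ in (\ref{eq:target}) by $\pi_J1_{S\cap L}$. Each $v\neq0$ arises
from $O(\tau(f(v))^3)$ pairs $(\alpha,\beta)$, so the error is negligible by
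(\ref{eq:small}). We are left with the conditions
$\alpha\beta\in\xi(S\cap L\cap j\Z^2)$ for $j\leq J$. For each $j$, split the
support of $\phi$ into $O(q^3J^6)$ cells, each the intersection of a cube of side
$B/J$ with a class modulo $\iota qj$.

Fix $\alpha$ and a cell, and let $\beta$ run over the points of the cell with
$\alpha\beta\in\Pi$. The points $\xi^{-1}(\alpha\beta)$ are congruent modulo
$qj\Z^2$ and lie within $O(N/J)$ of each other. So either all of them lie in
$S\cap L\cap j\Z^2$, or none does, or all are within $O(N/J)$ of the boundary of
$S$. Only $O(N^2/J)$ integer points $v$ are that close to the boundary, and each
non-zero one arises from $O(\tau(f(v))^4)$ triples $(j,\alpha,\beta)$. By
(\ref{eq:small}), the third case is negligible in total. In the first case, the
only condition linking $\alpha$ and $\beta$ is $\alpha\beta\in\Pi$.

This condition reads $\Tr(\gamma\alpha\beta)=0$ for a fixed non-zero
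$\gamma\in\OK$. It therefore says that $\beta\perp\ba$ for a primitive $\ba$ with
$|\ba|\ll N/B$. The vector $\ba$ determines $\alpha$ up to a rational factor, and
so comes from at most $2\iota$ values of $\alpha$. Let $A$ be a large constant
times $N/B$. Since $NW\ll B^3\ll N^{3/2}$, we have $B\leq A\ll B^2/W$. Apply
Proposition \ref{prop:bal}, with $\eta\asymp1/W$, to the restriction of $\phi$
to each cell, divided by a constant multiple of $\LL$. The total is
$\ll q^3J^7\LL W^{-c_0}N^2=q^3\LL N^2/J$, which is negligible.
\end{proof}

\section{Proof}\label{sec:proof}
Let $h$ be multiplicative, with $|h|\leq1$ and $h(p)=-1$ for all $p\nmid q$. Put
\[g=h*1_q,\qquad G=g*1_q,\qquad g'=G*\mu.\]
These functions are multiplicative, and are bounded by $\tau$, $\tau^2$ and
$\tau^3$ respectively. For $p\mid q$ we have $G(p^j)=h(p^j)$. For $p\nmid q$ we
have $G(p)=1$ and $g(p)=g'(p)=0$. So $g$ and $g'$ are supported on
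\[\mathscr{E}=\{e\geq1:\ p\,\|\,e\Rightarrow p\mid q\}.\]

\begin{lem}[Vaughan's identity]\label{lem:vaughan}
We have $h=h_1-h_2+h_3-h_4$, where
\[h_1(n)=2\sum_{bd=n,\ b\leq u}\mu_q(b)g(d),\]
and $h_2(n)$, $h_3(n)$, $h_4(n)$ are the sums of $\mu_q(b)\mu_q(c)G(d)$ over the
factorisations $n=bcd$ with, respectively,
\[b,c\leq u\text{ and }\min(b,c)\leq u_0;\qquad\quad b,c>u;\qquad\quad u_0<b,c\leq u.\]
\end{lem}
\begin{proof}
Let $\mu^-$ be the restriction of $\mu_q$ to $[1,u]$. Since $G*\mu_q=g$ and
$g*\mu_q=h$,
\[h_3=G*(\mu_q-\mu^-)*(\mu_q-\mu^-)=h-2g*\mu^-+G*\mu^-*\mu^-=h-h_1+h_2+h_4.\qedhere\]
\end{proof}

Call an integer \emph{smooth} if it has no prime factor above $Z$. Call $n$
\emph{exceptional} if $n\leq uW$, or if $n$ has a divisor in $\mathscr{E}$
exceeding $W$, or if $n$ has a smooth divisor exceeding $N^{1/2}$. Note that
$h_1$ is supported on exceptional integers.

\begin{lem}\label{lem:exc}
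For fixed $k$, the sum of $\tau(n)^ka_n$ over exceptional $n$ is negligible. In
particular, $\sum_na_nh_1(n)$ is negligible.
\end{lem}
\begin{proof}
By (\ref{it:div}) and Cauchy's inequality we may take $k=0$. We use
(\ref{it:crude}) in each case. The integers $n\leq uW$ contribute
$O(N^{4/3}W)$. Each element of $\mathscr{E}$ is a divisor of $q$ times a
square-full number, so there are $O(qt^{1/2})$ of them up to $t$. Hence
\[\sum_{e\in\mathscr{E},\ W<e\leq w^2}X_e\ll q(N^2W^{-1/3}+N^{7/4}).\]
In the third case, $n$ has a smooth divisor $m\in(N^{1/2},N]$. With
$\sigma=1/\log Z$, Rankin's trick bounds the sum of $X_m$ over such $m$ by a
constant times
\[N^{2-\sigma/2}\sum_{m\text{ smooth}}\rho(m)m^{\sigma-1}
\ll N^{2-\sigma/2}(\log Z)^{O(1)}.\]
All three bounds are negligible.
\end{proof}

\begin{lem}\label{lem:h2}
The sum $\sum_na_nh_2(n)$ is negligible.
\end{lem}
\begin{proof}
By $G=g'*1$ and the symmetry between $b$ and $c$, the sum equals
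\[\sum_eg'(e)\sum_{b\leq u}(1+1_{b>u_0})\mu_q(b)\sum_{c\leq u_0}\mu_q(c)X_{ebc}.\]
The terms $e>W$ are negligible by Lemma \ref{lem:exc}. In the others
$ebc\leq N^2/W$, so (\ref{it:lin}) lets us replace $X_{ebc}$ by $M_{ebc}$.

Put $m=eb$. When $\mu_q(c)\neq0$ we have $M_{mc}=M_m\gamma_m(c)$, where
$\gamma_m$ is multiplicative, $\gamma_m(p)=\rho(p)/(p+1)$ for $p\nmid m$, and
$\gamma_m(p)=1/p$ for $p\mid m$. Write
\[\zeta_K(s+1)\sum_c\mu_q(c)\gamma_m(c)c^{-s}=\sum_nH_nn^{-s}.\]
The Euler factor of $\sum|H_n|n^{1/3}$ is $1+O(p^{-4/3})$ at $p\nmid qm$, and is
$O(1)$ at $p\mid qm$. By (\ref{eq:landau}), for every $C$,
\[\sum_{c\leq u_0}\mu_q(c)\gamma_m(c)\ll\sum_{n\leq u_0}|H_n|\Bigl(\log\frac{2u_0}n\Bigr)^{-C}
\ll\tau(qm)^{O(1)}\LL^{-C}.\]
Since $M_m\ll N^2\tau(m)^2/m$, the total is $O(N^2\LL^{O(1)-C})$.
\end{proof}

\begin{lem}\label{lem:h3}
The sum $\sum_na_nh_3(n)$ is negligible.
\end{lem}
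\begin{proof}
If $a_{bcd}\neq0$ then $bc\leq w^2$, so either $c\leq w$ or $b\leq w<c$. In the
second case interchange the names of $b$ and $c$. Each case contributes at most
\[\sum_m\tau(m)^3\Bigl|\sum_{u<c\leq w}\mu_q(c)a_{cm}\Bigr|.\]
Apply (\ref{it:bil}) with $(z_s)$ supported on $s=1$.
\end{proof}

Only one range remains. There, one extra prime factor is enough to bring $c$
within reach of the bilinear postulate.

\begin{lem}\label{lem:h4}
Up to a negligible error, $\sum_na_nh_4(n)\ll X(\log Z)^3/\LL$.
\end{lem}
\begin{proof}
Let $I=(u_0,u]$, and let $\mathscr{P}$ be the set of primes in $(Z,N^{1/3}]$.
None of them divides $q$. Let $P(m)$ be the least prime factor of $m$ in
$\mathscr{P}$, or $\infty$ if there is none.

Consider first the terms with $p=P(bd)<\infty$. By Lemma \ref{lem:exc}, we may
discard those with $p^2\mid bd$. In the others $(b,d)$ is $(pb',d')$ or
$(b',pd')$, where $p<P(b'd')$, and $\mu_q(b)G(d)=\mp\mu_q(b')G(d')$ accordingly.
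For fixed $b'$ and $d'$, the conditions $p<P(b'd')$ and $b\in I$ restrict $p$ to
an interval. Putting $m=b'd'$, we bound these terms by
\[2\sum_m\tau(m)^3\max_{I'}\Bigl|\sum_{p\in\mathscr{P}\cap I'}\ \sum_{c\in I}\mu_q(c)a_{pcm}\Bigr|,\]
where $I'$ runs over the subintervals of $[1,N]$. On the integers, the indicator
of $I'$ is $\int_{-1/2}^{1/2}\kappa(t)\ee(pt)\,dt$ with
$|\kappa(t)|\leq\min(N,1/|t|)$. This majorant does not depend on $I'$, and its
integral is $O(\LL)$. Since $u=Zu_0<pc\leq N^{1/3}u\leq w$, we may apply
(\ref{it:bil}) with $z_p=\ee(pt)$ for $p\in\mathscr{P}$. So these terms are
negligible.

Now consider the terms with $P(bd)=\infty$. We may assume that $n=bcd$ is not
exceptional and that $\mu_q(b)\neq0$. Write $b=b_1b_2$ and $d=d_0d_1d_2$. Here
$d_0$ is composed of primes dividing $q$; the numbers $b_1,d_1\leq N^{1/2}$ are
smooth and prime to $q$; and $b_2$, $d_2$ are composed of primes above $N^{1/3}$.
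Given $n$, $b$ and $d_1$, the factor $d_0$ is determined, because $bc$ is prime
to $q$. There are $O(1)$ choices for $d_2$, because $n\ll N^3$. Moreover
$G(d_0d_2)\ll1$. So these terms contribute
\[\ll\sum_{b}\sum_{d_1}|G(d_1)|X_{bd_1},\]
with $b\in I$ and $d_1$ as just described. By (\ref{it:lin}), up to a negligible
error this is at most
\[X\sum_b\frac{\rho(b)}b\sum_{d_1}\frac{|G(d_1)|\rho(d_1)}{d_1}.\]
By (\ref{eq:mertens}), the sum over $d_1$ is at most
$\prod_{p\leq Z}(1+\rho(p)/p+O(p^{-2}))\ll\log Z$. The sum of $\rho(b_1)/b_1$ is
likewise $O(\log Z)$. The number $b_2$ is a product of one, two or three primes
in $(N^{1/3},u]$. Once $b_1$ and all but one of these primes are fixed, the last
lies in an interval $(t,tZ]$. By Mertens' theorem it contributes a factor
$O(\log Z/\LL)$, and each of the others contributes $O(1)$.
\end{proof}

\begin{prop}\label{prop:main}
Let $\mathscr{A}$ and $q$ be as in \S\ref{sec:post}. Let $h$ be multiplicative,
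with $|h|\leq1$ and $h(p)=-1$ for $p\nmid q$. Then, for every $C>0$,
\[\sum_{v\in\mathscr{A}}h(f(v))\ll_{f,\varpi,C}
\frac{(\log\log N)^3}{\log N}\,\#\mathscr{A}+\frac{N^2}{(\log N)^C}.\]
\end{prop}
\begin{proof}
Combine Lemmas \ref{lem:vaughan}--\ref{lem:h4}, and take $\varkappa$ large in
terms of $f$, $\varpi$ and $C$.
\end{proof}

\section{Conclusion}\label{sec:concl}
Let $\lambda$ be the completely multiplicative function with $\lambda(p)=-1$, and
let $\omega(n)$ be the number of distinct primes dividing $n$.

\begin{main}
Let $f\in\Z[x,y]$ be a cubic form, irreducible over $\Q$, and let $A>0$ and
$N\geq3$. Let $S\subset[-N,N]^2$ be convex, with $\Area(S)>N^2(\log N)^{-A}$. Let
$L\subset\Z^2$ be a lattice coset of index at most $(\log N)^A$. If $h$ is $\mu$,
$\lambda$ or $(-1)^\omega$, then
\begin{align*}
\sum_{\substack{(x,y)\in S\cap L\\ \gcd(x,y)=1}}h(f(x,y))
&\ll_{f,A}\frac{(\log\log N)^3}{\log N}\sum_{\substack{(x,y)\in S\cap L\\ \gcd(x,y)=1}}1,\\
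\sum_{\substack{(x,y)\in S\cap L\\ (x,y)\neq(0,0)}}h(f(x,y))
&\ll_{f,A}\frac{(\log\log N)^3}{\log N}\sum_{(x,y)\in S\cap L}1.
\end{align*}
\end{main}
\begin{proof}
We may assume that $N$ is large. Let $\varpi=3A+2$, and let $q$ be $D_0$ times
the index of $L$.

The first bound is trivial unless $L$ contains a primitive vector. In that case
$L$ contains the class of that vector modulo $q$, and the product formula for
$M_1$ gives $M_1\gg\Area(S)/q^2$. By (\ref{it:lin}), with $\varkappa$ large,
$\#\mathscr{A}\gg N^2\LL^{-3A}$. Now apply Proposition \ref{prop:main} with
$C=3A+1$.

For the second bound, note that $\#(S\cap L)\gg N^2\LL^{-2A}$ by
(\ref{eq:count}). Write $(x,y)=jv$ with $v$ primitive and $j\geq1$. The terms
$j>\LL^{2A+1}$ contribute $O(N^2\LL^{-2A-1})$. For each smaller $j$, the vector
$v$ runs over the primitive vectors of $j^{-1}S\cap L_j$, where
$L_j=\{v\in\Z^2:jv\in L\}$. The set $L_j$ is empty or is a lattice coset whose
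index divides that of $L$. Also $h(j^3n)=h(j^3)h^{(j)}(n)$, where $h^{(j)}=h$ if
$h$ is $\mu$ or $\lambda$, and $h^{(j)}(n)=(-1)^{\#\{p\mid n\,:\,p\nmid j\}}$ if
$h=(-1)^\omega$. Apply Proposition \ref{prop:main} to $h^{(j)}$, with $jq$ in
place of $q$ and $C=4A+2$, and sum over $j$.
\end{proof}

\section{Final remarks}
The Main Theorem contains that of \cite{He}; an index $\ll(\log N)^A$ is covered
by increasing $A$. Forms whose coefficients have a common factor need no separate
treatment, since that factor divides $D_0$. As in the earlier proofs, the
constants are ineffective, because (\ref{eq:sw}) rests on Siegel's theorem.

Every step saves an arbitrary power of $\log N$, except for the second half of
the proof of Lemma \ref{lem:h4}. A better bound would therefore require only a
closer study of the values of $f$ that split into three factors, each within a
power of $\log N$ of $N$.

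\end{document}
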